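\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the existence of invariant manifolds of degenerate tori
and of double parabolic orbits to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldom\'a, Fontich and Mart\'in gave conditions under which a normally parabolic
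Diophantine torus has an analytic stable manifold, with any finite number of stable
directions. They deduced the existence of double parabolic orbits in the planar
$(n+2)$-body problem. We give a short proof of both theorems. It consists of averaging
and two fixed point arguments for sequences, and needs no expansion in homogeneous
functions. The application is obtained for all masses and all central configurations
of three bodies. An example shows that the original statement of the general theorem
must be corrected in two cases, neither of which occurs in the application.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stable manifolds of parabolic tori}

Consider a map or a vector field of the form
\begin{equation}\label{sys}
F\begin{pmatrix}x\\y\\\theta\end{pmatrix}
=\begin{pmatrix}x+f(x,y,\theta,\lambda)\\y+g(x,y,\theta,\lambda)\\
\theta+\omega+h(x,y,\theta,\lambda)\end{pmatrix},
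\qquad
X=\begin{pmatrix}f\\g\\\omega+h\end{pmatrix},
\end{equation}
where $(x,y,\theta)\in\R^n\times\R^m\times\T^d$ and $\lambda$ is a parameter. The
functions $f,g,h$ have orders $N\ge2$, $M\ge2$, $P\ge1$ in $(x,y)$. The torus
$\{x=y=0\}$ is invariant and parabolic: only the nonlinear terms can attract orbits
to it.

The study of such objects goes back to McGehee \cite{McG73}. Parabolic fixed points with
stable manifolds of higher dimension were treated by Hakim \cite{Hak} in the holomorphic
setting, and by Baldom\'a, Fontich and Mart\'in \cite{BFMpts} in the real one. The latter
authors dealt with tori in \cite{BFMwh}, for $n=1$, and in \cite{BFM}, for any $n$.
The proof in \cite{BFM} first builds an approximate parametrization as a sum of
homogeneous functions, solving a partial differential equation at each order. An
\emph{a posteriori} theorem then corrects it. The recent extension to fixed points in
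Banach spaces \cite{BMS} follows the same scheme.

\subsection{Averaging and shadowing}

We prove the existence theorem of \cite{BFM} (Theorems 2.9 and 2.16 there, in the
numbering of the arXiv version) in three steps.
\begin{enumerate}
\item Average the angles out up to order $q$. Cauchy estimates on complex cones replace
homogeneity, so $q$ can be as large as we wish.
\item Find an \emph{exact} invariant graph $y=\phi(x)$ of the averaged system. It takes
the place of the whole approximation procedure.
\item Shadow each orbit on that graph by an orbit of the true system. Since $q$ is large,
crude bounds suffice.
\end{enumerate}
In the last two steps the unknown is a single orbit, and a bound on the size of the
operator already makes it a contraction. Complex orbits are controlled by keeping them in
balls centered on a real orbit of the leading term.

The tools are classical. Averaging is used in \cite{BFM}, and our characterization of the
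stable set follows the argument given there. Step 2 is a Perron sum, as in \cite{Hak}
(see also \cite{AR}). Step 3 is the construction of a conjugacy from infinity, as in
Nelson's proof of Sternberg's theorem \cite{Nel}; see \cite{ST} for its use with
asymptotic tori. The fixed point lemma is an elementary case of the Earle--Hamilton
theorem \cite{EH}. We do not reprove the expansion and \emph{a posteriori} theorems of
\cite{BFM}, which the existence theorem no longer needs.

\subsection{Double parabolic orbits in the $(n+2)$-body problem}

Take $n+2$ bodies in the plane, $n\ge1$, with masses $m_0,\dots,m_{n+1}>0$. The first $n$
form a cluster, of mass $M_0$. Let $\mathcal T$ be a KAM torus of the $n$-body problem of
the cluster, of dimension $2(n-1)$ and Diophantine frequency $\omega$
(see Section~\ref{sec:red}). Reduce the $(n+2)$-body problem by translations and
rotations, at any value of the angular momentum.

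\begin{theorem}\label{thm:cel}
Let $a$ be a central configuration of the masses $M_0,m_n,m_{n+1}$. Put $k=3$ if $a$ is
equilateral and $k=2$ if it is collinear. The reduced problem has an analytic, forward
invariant manifold of dimension $k+2(n-1)$ with the following properties.
\begin{itemize}
\item It is parametrized by $(u,\varphi)\in V_\rho\times\T^{2(n-1)}$, where $V_\rho$ is
the part of an open cone of $\R^k$ near its vertex, and $\dot\varphi=\omega$.
\item On it, as $t\to+\infty$, the center of mass of the cluster and the last two bodies
move infinitely far apart. Their velocities tend to zero and their shape tends to $a$.
The motion inside the cluster is asymptotic to an orbit on $\mathcal T$.
\end{itemize}
The same holds for $t\to-\infty$, with a backward invariant manifold.
\end{theorem}

Theorem 1.1 of \cite{BFM} is the case in which $m_n,m_{n+1}$ are small and, if $a$ is
collinear, the cluster lies in the middle. The remaining cases are left open there. We use
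coordinates centered at $a$, in which the equations at infinity split into explicit
blocks of size at most two. The rescaling at infinity is a variant of those in
\cite{McG74,BFM}. For parabolic motions without a cluster, see \cite{SH,BDFT,YZ}.

\subsection{Structure of the paper}

Section~\ref{sec:state} states the general theorems and compares them with \cite{BFM}.
They are proved in Sections~\ref{sec:maps} and~\ref{sec:flows}. Theorem~\ref{thm:cel} is
proved in Section~\ref{sec:cel}. Appendix~\ref{app} contains the example announced in the
abstract.

\section{Invariant manifolds of normally parabolic tori}\label{sec:state}

\subsection{Notation and small divisors}

Fix norms on $\R^n$ and $\R^m$. Extend them to complex vectors by
$\|z\|=\max_\tau\|\Re(e^{i\tau}z)\|$, so that real matrices keep their operator norm.
Let $\T^d=(\R/2\pi\Z)^d$, $d\ge0$. A bar denotes the average over $\T^d$. The parameter
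$\lambda$ ranges over an open set $\Lambda$ and is usually omitted.

Let $V\subset\R^n\setminus\{0\}$ be an open cone and $V_\rho=\{x\in V:\|x\|<\rho\}$. Set
\begin{gather*}
V^{-\eps}=\{x:\dist(x,\R^n\setminus V)>\eps\|x\|\},\qquad
V^{+\eps}=\{x:\dist(x,V)<\eps\|x\|\},\\
\A_{\rho,\beta}(V)=\{(x,y,\theta):x\in V_\rho,\ \|y\|\le\beta\|x\|\}.
\end{gather*}
The stable set $W^s(\A)$ consists of the points whose forward orbit stays in $\A$ and
tends to the torus.

Let $\mathcal D_{\rho,\gamma}$ be the set of complex $(x,y,\theta,\lambda)$ such that
\[
\|x-v\|<\gamma\|v\|\ \text{ for some }v\in V_\rho,\qquad \|y\|<\gamma\|x\|,\qquad
\|\Im\theta\|<\gamma,\qquad \dist(\lambda,\Lambda)<\gamma.
\]
We write $\OO_j$ for a function that is holomorphic on some $\mathcal D_{\rho,\gamma}$,
real for real arguments, and bounded by a constant times $\|x\|^j$. By Cauchy's estimates
on a smaller domain, $\partial_{x,y}\OO_j=\OO_{j-1}$ and
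$\partial_{\theta,\lambda}\OO_j=\OO_j$. A plain $O(\cdot)$ denotes only a bound.

The vector $\omega$ is Diophantine if, for some $c,\tau>0$ and all
$k\in\Z^d\setminus\{0\}$, one has $|e^{ik\cdot\omega}-1|\ge c|k|^{-\tau}$ (for maps) or
$|k\cdot\omega|\ge c|k|^{-\tau}$ (for vector fields).

\begin{lemma}\label{lem:sd}
If $\omega$ is Diophantine and $E=\OO_j$ has zero average, the equation
$c(\theta+\omega)-c(\theta)=E$, respectively $\partial_\theta c\,\omega=E$, has a solution
$c=\OO_j$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $E$ are $O(e^{-\gamma|k|}\|x\|^j)$. After division by the
small divisors, the series converges on any narrower strip.
\end{proof}

\subsection{Set up and hypotheses}

Let $2\le M\le N$ and $1\le P\le N$. Larger $M$ or $P$ are included by taking zero leading
terms. We assume:
\begin{enumerate}
\item[(i)] $f=f^N+\OO_{N+1}$, $g=g^M+\OO_{M+1}$ and $h=\OO_P$, where $f^N=\OO_N$ and
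$g^M=\OO_M$ are homogeneous in $(x,y)$ of degrees $N$ and $M$, and $\bar g^M(x,0)=0$.
\end{enumerate}
Put $p(x)=\bar f^N(x,0)$ and $Q(x)=\partial_y\bar g^M(x,0)$. We assume that there are
constants such that, for all $x\in V_{\rho_0}$ and $\lambda\in\Lambda$:
\begin{enumerate}
\item[(ii)] $\|x+p(x)\|\le\|x\|-a_f\|x\|^N$ and
$\dist(x+p(x),\R^n\setminus V)\ge a_V\|x\|^N$, with $a_f,a_V>0$;
\item[(iii)] $\|p(x)\|\le b_f\|x\|^N$ and $\|\Id+Dp(x)\|\le1-A_f\|x\|^{N-1}$, with
$A_f>b_f\max\{1,N-P\}$;
\item[(iv)] $\|\Id-Q(x)\|\le1-B_g\|x\|^{M-1}$, with $B_g+2a_f>0$ if $M=N$, and $B_g>0$
if $M<N$.
\end{enumerate}

\subsection{Main results}

\begin{theorem}[Existence of the stable manifold]\label{thm:map}
Let $F$ in \eqref{sys} satisfy (i)--(iv), with $\omega$ Diophantine. There are $\rho>0$, a
map $K:V_\rho\times\T^d\times\Lambda\to\R^{n+m}\times\T^d$, and a self-map of
$V_\rho\times\T^d$,
\[
R(u,\theta)=\bigl(R_u(u),\ \theta+\omega+\varpi(u)\bigr),\qquad
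R_u=u+p(u)+\OO_{N+1},\quad \varpi=\OO_P,
\]
such that $F\circ K=K\circ R$ and the following hold.
\begin{enumerate}
\item[(1)] $K$ is continuous, and is an analytic embedding for each $\lambda$. Moreover
$K_{x,y}=(u,0)+O(\|u\|^2)$ and $K_\theta=\theta+O(\|u\|)$.
\item[(2)] If $P=N$, then $K$ is analytic in $(u,\theta,\lambda)$ and $\varpi=0$.
\item[(3)] Given $\eps,\beta>0$, for small $\rho'$ we have
$K(V_{\rho'}\times\T^d)\subset W^s(\A_{2\rho',\beta}(V^{+\eps}))$.
\item[(4)] Let $B_g>0$ and let $\beta$ be small. Given $\eps>0$, for small $\rho'$ the set
$\A=\A_{\rho',\beta}(V^{-\eps})$ satisfies
$W^s(\A)=\bigcap_{k\ge0}F^{-k}(\A)\subset K(V_\rho\times\T^d)$.
\end{enumerate}
\end{theorem}

A vector field may also depend quasiperiodically on time, through angles
$\theta'=\omega't$. These are then included in the averages and in the definition of
$\OO_j$.

\begin{theorem}[Existence of the stable manifold for flows]\label{thm:flow}
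Let $X$ in \eqref{sys} satisfy (i)--(iv), with $(\omega,\omega')$ Diophantine. There are
$\rho>0$, a map $K(u,\theta,t,\lambda)$, quasiperiodic in $t$, and a vector field
$Y(u)=(p(u)+\OO_{N+1},\ \omega+\varpi(u))$, $\varpi=\OO_P$, such that $V_\rho\times\T^d$
is forward invariant under $Y$ and
\[
X\circ K=\partial_{u,\theta}K\cdot Y+\partial_tK .
\]
Statements (1)--(4) hold, with orbits of the flow in place of orbits of $F$.
\end{theorem}

Unstable manifolds are obtained by reversing time.

\begin{remark}
The notation for the constants is that of \cite{BFM}. As in the proofs given there, orders
are understood on complex domains, and the bound involving $b_f$ holds for every
$\lambda$. Unlike \cite{BFM}, we need no expansion beyond the leading terms, and no
regularity of these terms at the origin.
\end{remark}

\begin{remark}
Averaging moves the boundary of the cone, so both here and in \cite{BFM} the cone has to be
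adjusted slightly. If the system is only given for $\Re x\in V$, apply the theorems to
$V^{-\eps}$; then (3) places the manifold in $W^s(\A_{\rho,\beta}(V))$. To see that
$V^{-\eps}$ satisfies (ii) for small $\eps$, take a small $x\in V^{-\eps}$ and apply (ii)
at all points $x+w$ with $\|w\|\le\eps\|x\|$. As $p(x+w)-p(x)=O(\eps\|x\|^N)$, we get
$\dist(x+p(x),\R^n\setminus V)\ge\eps\|x\|+\frac12a_V\|x\|^N$. This gives (ii) for
$V^{-\eps}$ with constant $a_V/4$.
\end{remark}

\begin{remark}\label{rem:corr}
The statements in \cite{BFM} claim more in two cases. For $M<N$ they only ask $Q$ to be
invertible, whereas (iv) asks $B_g>0$, as does the \emph{a posteriori} theorem of
\cite{BMS}. For $P<N$ they assert that $K$ is analytic also in $\lambda$. Neither
strengthening is true in general, as Appendix~\ref{app} shows.
\end{remark}

\section{Proof of the result for maps}\label{sec:maps}

The radius $\rho$ is always chosen last, and as small as needed. The letter $C$ denotes
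constants that do not depend on it.

\subsection{Preliminaries}

\begin{lemma}\label{lem:fp}
Let $\mathcal F$ be defined on the open unit ball of a complex sequence space with a
weighted supremum norm, and let $\|\mathcal Fw\|\le1/4$ there. Assume that each entry of
$\mathcal Fw$ is a uniformly convergent series of holomorphic functions of finitely many
entries of $w$. Then $\mathcal F$ has a unique fixed point. If this holds uniformly in a
parameter on which the terms depend holomorphically (or continuously), then the entries of
the fixed point depend on it in the same way.
\end{lemma}

\begin{proof}
For $\|w\|\le1/4$ and $\|e\|=1$, apply Cauchy's estimate to the entries of
$\mathcal F(w+\zeta e)$ on $|\zeta|<3/4$. It shows that $\mathcal F$ is $\frac13$-Lipschitz
on the closed ball of radius $1/4$, which contains every fixed point. The iterates of $0$
converge uniformly in the parameter.
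\end{proof}

Fix $A<A_f$ and $B<B_g$ that still satisfy the inequalities required of $A_f$ and $B_g$ in
(iii) and (iv). Given $v\in V_\rho$ and $\lambda_0\in\Lambda$, define
\[
v_0=v,\qquad v_{k+1}=v_k+p(v_k,\lambda_0),\qquad t_k=\|v_k\|,\qquad
D_k=\{x\in\C^n:\|x-v_k\|<\gamma t_k\}.
\]
By (ii) and (iii), $v_k\in V_\rho$ and
\begin{equation}\label{tk}
1-b_ft_k^{N-1}\le t_{k+1}/t_k\le1-a_ft_k^{N-1}.
\end{equation}
The upper bound shows that $t_k$ decreases to $0$. The lower one then gives
$\sum t_k^{N-1}=\infty$. All estimates below are uniform in $v$ and $\lambda_0$.

\begin{lemma}\label{lem:tube}
Let $\gamma$ be small enough and let $C>0$. For small $\rho$, the following hold whenever
$x\in D_k$, $|\lambda-\lambda_0|<\gamma^2$, and $e$ is a matrix or a vector with
$\|e\|\le C$:
\begin{gather}
\|\Id+Dp(x)+t_k^Ne\|\le1-At_k^{N-1},\qquad
\|(\Id+Q(x)+t_k^Me)^{-1}\|\le1-Bt_k^{M-1},\label{lin}\\
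x+p(x)+t_k^{N+1}e\in D_{k+1}.\label{tube}
\end{gather}
\end{lemma}

\begin{proof}
The matrices $Dp$ and $Q$ differ from their values at $(v_k,\lambda_0)$ by
$O(\gamma t_k^{N-1})$ and $O(\gamma t_k^{M-1})$. Together with (iii), (iv) and the Neumann
series, this gives \eqref{lin}. By the mean value inequality on $D_k$, the distance from
the point in \eqref{tube} to $v_{k+1}$ is at most
\[
\gamma t_k(1-At_k^{N-1})+O(\gamma^2t_k^N)+Ct_k^{N+1}.
\]
Since $A>b_f$, this is less than $\gamma t_k(1-b_ft_k^{N-1})\le\gamma t_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Given $s>0$, for small $\rho$ we have
\begin{equation}\label{sum}
\sum_{l\ge k}t_l^{N-1+s}\le\frac2{sa_f}\,t_k^s .
\end{equation}
Moreover, let $\|(\Id+S_k)^{-1}\|\le1-Bt_k^{M-1}$ and $\|e_k\|\le Ct_k^{M-1+j}$ with
$j\ge2$. Then
\begin{equation}\label{perron}
y_k=-\sum_{l\ge k}(\Id+S_k)^{-1}\cdots(\Id+S_l)^{-1}e_l
\end{equation}
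is the only solution of $y_{k+1}=(\Id+S_k)y_k+e_k$ with $y_k=O(t_k^2)$. It satisfies
$\|y_k\|\le C_0Ct_k^j$, where $C_0$ depends only on $B$ and $a_f$.
\end{lemma}

\begin{proof}
By \eqref{tk}, $t_l^s-t_{l+1}^s\ge\frac12sa_ft_l^{N-1+s}$. Summing gives \eqref{sum}.
By \eqref{tk} and the condition on $B$, there is $c>0$ such that
\[
t_l^2-(1-Bt_l^{M-1})\,t_{l+1}^2\ge c\,t_l^{M+1}.
\]
Multiply by $\pi_l=\prod_{i=k}^{l-1}(1-Bt_i^{M-1})$ and sum over $l\ge k$. We obtain
$\sum\pi_lt_l^{M+1}\le t_k^2/c$. Since $\pi_{l+1}\le2\pi_l$ and $t_l\le t_k$, the series
\eqref{perron} converges and obeys the stated bound with $C_0=2/c$. The same inequality
gives $\pi_{l+1}t_{l+1}^2\le(1-ct_l^{M-1})\pi_lt_l^2$, so $\pi_lt_l^2\to0$. Hence the
homogeneous equation has no nonzero solution that is $O(t_k^2)$.
\end{proof}

\subsection{Averaging}

Say that a triple of functions is of \emph{class $j$} if it is
$(\OO_{N+j},\OO_{M+j},\OO_{P+j})$. Let $T(x,y,\theta)=(x,y,\theta+\omega)$. A displacement
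$w$ of class $j$ moves $(x,y)$ by $\OO_{j+2}$ and $\theta$ by $\OO_{j+1}$. Therefore, if
$e$ is of class $i$,
\begin{equation}\label{rule}
De\cdot w\quad\text{and}\quad e\circ(S+w)-e\circ S\quad\text{are of class }i+j+1,
\end{equation}
where $S$ is any map that differs from $\Id$ or from $T$ by a term of class $0$.

\begin{proposition}\label{prop:av}
For every $q$ there is a change of variables, differing from the identity by a term of
class $0$, after which
\begin{equation}\label{nf}
F=F_0+E,\qquad E=\OO_q,\qquad
F_0=\bigl(x+f_0(x,y),\ y+g_0(x,y),\ \theta+\omega+h_0(x,y)\bigr),
\end{equation}
with $f_0=\bar f^N+\OO_{N+1}$, $g_0=\bar g^M+\OO_{M+1}$ and $h_0=\OO_P$.
\end{proposition}

\begin{proof}
Suppose that $F=T+F_*+E$, where $F_*$ is of class $0$ and independent of $\theta$, and $E$
is of class $j$ with zero average. This holds initially with $j=0$. By Lemma~\ref{lem:sd}
there is $c$ of class $j$ with $c\circ T-c=E$. Put $\mathcal C=\Id+c$. By \eqref{rule},
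modulo class $j+1$,
\[
F\circ\mathcal C\equiv T+c+F_*+E=T+F_*+c\circ T\equiv\mathcal C\circ(T+F_*).
\]
On a smaller domain $\mathcal C$ is invertible, and $\mathcal C^{-1}-\Id$ is of class $j$.
So $\mathcal C^{-1}\circ F\circ\mathcal C\equiv T+F_*$, again by \eqref{rule}. Adding the
average of the error to $F_*$ gives the same situation with $j+1$. Repeat $q$ times.
\end{proof}

\subsection{The invariant graph of the averaged map}

\begin{proposition}\label{prop:graph}
There are $L>0$ and $\phi(x)=\OO_2$ with the following property. The orbit $(x_k,y_k)$ of
$(x_0,\phi(x_0))$ under the $(x,y)$-part of $F_0$ satisfies
$\|y_k\|\le\frac L3\|x_k\|^2$ for all $k\ge0$. It is the only orbit starting over $x_0$
with $\|y_k\|\le\frac L2\|x_k\|^2$ for all $k\ge0$. In particular, the graph of $\phi$ is
invariant.
\end{proposition}

\begin{proof}
Take $\gamma\le1/8$ small, $x_0\in D_0$ and $|\lambda-\lambda_0|<\gamma^2$. On sequences
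$y=(y_k)$ use the norm $\sup_k\|y_k\|/(Lt_k^2)$. For $y$ in the unit ball, define
$x_{k+1}=x_k+f_0(x_k,y_k)$. By \eqref{tube} and induction, $x_k\in D_k$. Since
$\bar g^M(x,0)=0$, the remainder $e_k=g_0(x_k,y_k)-Q(x_k)y_k$ satisfies
\[
\|e_k\|\le C\bigl(t_k^{M+1}+t_k^{M-2}\|y_k\|^2\bigr)\le C_1t_k^{M+1},
\]
where $C_1$ is independent of $L$ as long as $L^2\rho\le1$. Let $\mathcal Fy$ be given by
\eqref{perron} with $S_k=Q(x_k)$, and choose $L=4C_0C_1$. Then $\|\mathcal Fy\|\le1/4$, so
Lemma~\ref{lem:fp} applies. By Lemma~\ref{lem:sum}, the fixed points of $\mathcal F$ are
exactly the orbits over $x_0$ that lie in the unit ball.

Let $\phi(x_0,\lambda)$ be the entry $y_0$ of the fixed point. As
$\frac78t_k\le\|x_k\|\le\frac98t_k$, its orbit satisfies the bound with $L/3$, and any orbit
satisfying the bound with $L/2$ lies in the unit ball. This characterization does not
involve $v$ or $\lambda_0$. So the holomorphic functions obtained for different
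$(v,\lambda_0)$ agree on overlaps, and they are real for real arguments.
\end{proof}

The change $y\mapsto y-\phi(x)$ preserves the form \eqref{nf}, including the leading terms.
From now on we therefore have $g_0(x,0)=0$, that is,
\begin{equation}\label{flat}
g_0(x,y)=S(x,y)\,y,\qquad S(x,y)=Q(x)+O\bigl(\|x\|^M+\|x\|^{M-2}\|y\|\bigr).
\end{equation}
The total change of variables is $\Id+(\OO_2,\OO_2,\OO_1)$. Let $R$ be the restriction of
$F_0$ to $y=0$, so that $R_u(u)=u+f_0(u,0)$ and $\varpi(u)=h_0(u,0)$. By (ii), $R_u$ maps
$V_\rho$ into itself, decreases the norm, and its orbits tend to $0$.

\subsection{Shadowing}

Let $L_p$ be such that $\|Dp\|\le L_pt_k^{N-1}$ on the ball with the center of $D_k$ and
twice its radius, for all small $\gamma$ and $|\lambda-\lambda_0|<\gamma^2$. This constant
depends only on $p$. We now fix an integer $s$ and the order of averaging:
\[
s\ge\max\{16L_p/a_f,\ 3N\},\qquad q=s+N+1 .
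\]
Write $(u_k,\vartheta_k)=R^k(u,\theta)$. We say that a sequence
$z_k=(u_k+\xi_k,\ y_k,\ \vartheta_k+\psi_k)$ \emph{$\delta$-shadows} $(u,\theta)$ if, for
all $k\ge0$,
\[
\|\xi_k\|\le\delta\|u_k\|^s,\qquad \|y_k\|\le\delta\|u_k\|^{s+1},\qquad
\|\psi_k\|\le\delta\|u_k\|^{s-N}.
\]

\begin{proposition}\label{prop:sh}
Each $(u,\theta)\in V_\rho\times\T^d$ is $\frac13$-shadowed by an orbit of $F$, and no
other orbit $\frac12$-shadows it. The initial point $K_*(u,\theta)$ of this orbit is
continuous in $(u,\theta,\lambda)$, and analytic in these variables if $P=N$. For fixed
$\lambda$ and any $v\in V_\rho$, it extends holomorphically to $\|u-v\|<\|v\|^N$,
$\|\Im\theta\|<\gamma$, where
\begin{equation}\label{Kstar}
K_*(u,\theta)=(u,0,\theta)+O(\|v\|^{2N}).
\end{equation}
\end{proposition}

\begin{proof}
Take $\gamma$ so small that \eqref{nf} holds on $\mathcal D_{\rho,4\gamma}$ and
$(1-\gamma)^{s+1}\ge3/4$. Let $\|u-v\|<t_0^N$, $\|\Im\theta\|<\gamma$ and
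$|\lambda-\lambda_0|<\gamma^2$. If $P<N$, assume in addition either that $u,\theta,\lambda$
are real or that $\lambda=\lambda_0$.

\emph{The reference orbit stays in the domain.} By \eqref{tube}, $u_k\in D_k$. We claim
that $\|\Im\vartheta_k\|<2\gamma$. This is clear for real data. If $P=N$, then
$\sum\|\varpi(u_l)\|\le Ct_0$ by \eqref{sum}. In the remaining case $\lambda=\lambda_0$, we
compare $u_k$ with the real orbit $u_k'=R_u^k(v)\in D_k$. Put $\kappa=A/b_f>1$. By
\eqref{tk} and Bernoulli's inequality, $1-At_l^{N-1}\le(t_{l+1}/t_l)^\kappa$. So
\eqref{lin} gives $\|u_l-u_l'\|\le t_0^N(t_l/t_0)^\kappa$. Since $\kappa>N-P$, we may use
\eqref{sum} to get
\[
\sum_l\|\Im\varpi(u_l)\|\le C\sum_lt_l^{P-1}\|u_l-u_l'\|
\le Ct_0^{N-\kappa}\sum_lt_l^{P-1+\kappa}\le Ct_0^P .
\]

\emph{The fixed point.} The sequence $z_k$ is an orbit of $F$ if and only if
\[
\xi_{k+1}=\xi_k+\mathbf a_k,\qquad y_{k+1}=(\Id+S_k)y_k+E_y(z_k),\qquad
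\psi_{k+1}=\psi_k+\mathbf b_k,
\]
where $S_k=S(u_k+\xi_k,y_k)$ and
\[
\mathbf a_k=f_0(u_k+\xi_k,y_k)-f_0(u_k,0)+E_x(z_k),\qquad
\mathbf b_k=h_0(u_k+\xi_k,y_k)-h_0(u_k,0)+E_\theta(z_k).
\]
Use the norm $\sup_k\max\{t_k^{-s}\|\xi_k\|,\ t_k^{-s-1}\|y_k\|,\ t_k^{N-s}\|\psi_k\|\}$.
In the unit ball,
\[
\|\mathbf a_k\|\le2L_pt_k^{N-1+s},\qquad \|\mathbf b_k\|\le Ct_k^s,\qquad
\|E_y(z_k)\|\le Ct_k^{M+1+s}.
\]
Also $S_k=Q(u_k)+O(t_k^M)$ by \eqref{flat}, so \eqref{lin} applies to $S_k$. Define
$\mathcal F(\xi,y,\psi)=(\xi',y',\psi')$ by $\xi_k'=-\sum_{l\ge k}\mathbf a_l$,
$\psi_k'=-\sum_{l\ge k}\mathbf b_l$, and formula \eqref{perron} for $y'$, with
$e_k=E_y(z_k)$. Lemma~\ref{lem:sum} gives
\[
\|\xi_k'\|\le\frac{4L_p}{sa_f}\,t_k^s\le\frac14t_k^s,\qquad \|y_k'\|\le Ct_k^{s+2},\qquad
\|\psi_k'\|\le Ct_k^{s-N+1}.
\]
Thus $\|\mathcal F\|\le1/4$ for small $\rho$, and Lemma~\ref{lem:fp} applies. The fixed
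points of $\mathcal F$ are exactly the orbits in the unit ball. By the choice of $\gamma$,
the weights $t_k^j$ and $\|u_k\|^j$, $j\le s+1$, differ by a factor of at most $4/3$. This
gives the claims about $\frac13$- and $\frac12$-shadowing. In particular $K_*$ does not
depend on $v$ or $\lambda_0$, and it is real for real data. Its regularity comes from
Lemma~\ref{lem:fp}, and \eqref{Kstar} holds because $s-N\ge2N$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:map}}\label{sec:end}

The shifted orbit $(z_{k+1})$ shadows $R(u,\theta)$, so $F\circ K_*=K_*\circ R$. Let $K$ be
$K_*$ written in the original coordinates.

\emph{Statements (1) and (3).} By \eqref{Kstar} and Cauchy's estimates, the derivative of
$K_*-(u,0,\theta)$ is $O(\|v\|^N)$ on the real ball $\|u-v\|<\frac12\|v\|^N$. Two points
with the same image under $(K_*)_{x,\theta}$ lie in one such ball, by \eqref{Kstar}, so
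they coincide. Hence $(K_*)_{x,\theta}$ is an injective local diffeomorphism, and (1)
follows. Statement (3) follows from (1) and $F^k\circ K=K\circ R^k$.

\emph{Statement (2).} If $P=N$, then $\Sigma(u)=\sum_{k\ge0}\varpi(R_u^k(u))=\OO_1$ by
\eqref{tube} and \eqref{sum}. As $\Sigma-\Sigma\circ R_u=\varpi$, replacing $K$ by
$K(u,\theta-\Sigma(u))$ replaces $\varpi$ by $0$.

\emph{Statement (4).} We work in the new coordinates. By the contraction principle on the
balls above, the image of $(K_*)_{x,\theta}$ contains all $(x,\theta)$ with
$x\in V^{-\eps/4}$ small. Over these points the manifold is a graph
$y=\mathcal K(x,\theta)$, with $\mathcal K$ and $D\mathcal K$ of size $O(\|x\|^N)$.

An orbit $z_k=(x_k,y_k,\theta_k)$ that stays in $\A$ has, in the new coordinates,
$x_k\in V^{-\eps/2}$ and $\|y_k\|\le2\beta\|x_k\|$. For small $\beta$ and $\rho'$, (ii)
gives $\|x_{k+1}\|\le\|x_k\|-\frac12a_f\|x_k\|^N$. So the orbit tends to the torus. Put
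$w_k=y_k-\mathcal K(x_k,\theta_k)$ and $z_k^*=z_k-(0,w_k,0)$. Since $F(z_k^*)$ lies on the
graph,
\begin{align*}
w_{k+1}&=F_y(z_k)-F_y(z_k^*)
-\bigl[\mathcal K(F_{x,\theta}(z_k))-\mathcal K(F_{x,\theta}(z_k^*))\bigr]\\
&=(\Id+Q(x_k))\,w_k+O\bigl((\beta+\|x_k\|)\,\|x_k\|^{M-1}\|w_k\|\bigr).
\end{align*}
By (iv), $\|(\Id+Q)w\|\ge2\|w\|-\|(\Id-Q)w\|\ge(1+B_g\|x\|^{M-1})\|w\|$. As $B_g>0$, the
sequence $\|w_k\|$ is nondecreasing. It tends to $0$, so $w_0=0$. \qed

\section{Proof of the result for differential equations}\label{sec:flows}

Add the angles $\theta'$, with $\dot\theta'=\omega'$, to $\theta$. The corresponding
components of $h$ vanish, and hence so do those of $c$, $\varpi$ and $\psi_k$ in the
constructions. Thus $K$ leaves $\theta'$ unchanged, and it is enough to treat autonomous
fields.

\emph{Averaging.} Write $X=X_T+X_*+E$ as in Proposition~\ref{prop:av}, with
$X_T=(0,0,\omega)$. Solve $\partial_\theta c\,\omega=E$ and put $\mathcal C=\Id+c$. By
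\eqref{rule}, $X\circ\mathcal C\equiv D\mathcal C\,(X_T+X_*)$ modulo class $j+1$, and
$(D\mathcal C)^{-1}$ preserves classes. The same induction gives $X=X_0+\OO_q$, with $X_0$
independent of $\theta$. The time one map $F_0$ of $X_0$ has the form \eqref{nf}, with the
same leading terms as $X_0$.

\emph{The graph.} Apply Proposition~\ref{prop:graph} to $F_0$. The flow of $X_0$ commutes
with $F_0$. On $\|y\|\le L\|x\|^2$ and in time at most one, it changes $x$ by $O(\|x\|^N)$
and $y$ by $O(\|x\|^{M+1})$. So it takes an orbit satisfying the bound with $L/3$ to one
satisfying the bound with $L/2$. By uniqueness, $X_0$ is tangent to the graph of $\phi$.
Straighten the graph, and let $Y$ be the restriction of $X_0$ to $y=0$. Denote by
$\Phi^\tau$ and $\Psi^\tau$ the flows of $X$ and $Y$.

For $0<\tau\le1$ we have $\Psi^\tau_u=u+\tau p(u)+O(\tau\|u\|^{N+1})$. By homogeneity, (ii)
at the point $\tau^{1/(N-1)}u$ is (ii) at $u$ for $\tau p$, with constants $\tau a_f$ and
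$\tau a_V$. Hence $V_\rho\times\T^d$ is forward invariant under $Y$.

\emph{Shadowing.} By Gronwall's lemma, $F=\Phi^1$ satisfies \eqref{nf} and \eqref{flat},
with $R=\Psi^1$. Proposition~\ref{prop:sh} gives $K_*$ and the orbit $z_k$. For
$0\le\tau\le1$, the difference $(\xi,y,\psi)$ between $\Phi^\tau(z_k)$ and the point
$\Psi^\tau(u_k,\vartheta_k)$ of $\{y=0\}$ satisfies
\[
\|\dot\xi\|,\ \|\dot\psi\|\le C(\|\xi\|+\|y\|+t_k^q),\qquad
\|\dot y\|\le C(t_k\|y\|+t_k^q),
\]
and the bound for $\dot\xi$ holds with an extra factor $t_k$ on $\|\xi\|+\|y\|$. So $\xi$,
$y$ and $\psi$ change by $O(t_k^{s+1})$, $O(t_k^{s+2})$ and $O(t_k^s)$, while $\|u_k\|$
changes by a factor $1+O(t_k)$. Therefore the $F$-orbit $\Phi^\tau(z_k)$ still
$\frac12$-shadows $\Psi^\tau(u,\theta)$. By uniqueness,
$\Phi^\tau\circ K_*=K_*\circ\Psi^\tau$, which is the invariance equation.

Statements (1)--(4) follow as in Section~\ref{sec:end}. In (2), the function $\Sigma$ of
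the time one map equals $\int_0^\infty(Y_\theta-\omega)\circ\Psi^\tau\,d\tau$, so the new
angle has velocity $\omega$. This proves Theorem~\ref{thm:flow}. \qed

\section{Double parabolic orbits to infinity}\label{sec:cel}

\subsection{Reduction near a central configuration}\label{sec:red}

Place the total center of mass at the origin. Let $q_i$ be the positions, $q_c$ the center
of mass of the cluster, and $\mathbf s=(q_i-q_c)_{i<n}$. The configuration
$\mathbf q=(q_c,q_n,q_{n+1})$ of the masses $M_0,m_n,m_{n+1}$ ranges over a
four-dimensional space. We give this space the mass inner product, and denote by $J$ the
rotation by $\pi/2$ and by $\mathbf p$ the velocity. The Hamiltonian is
\[
H=\widehat H+\tfrac12|\mathbf p|^2-U(\mathbf q)-W(\mathbf q,\mathbf s),\qquad
W=\sum_{j\ge n}\sum_{i<n}m_im_j\Bigl(\frac1{|q_j-q_c-s_i|}-\frac1{|q_j-q_c|}\Bigr),
\]
where $\widehat H$ is the Hamiltonian of the cluster and $U$ is the three-body potential.
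The function $W$ is homogeneous of degree $-1$ in $(\mathbf q,\mathbf s)$. It vanishes to
second order at $\mathbf s=0$, because $\sum m_is_i=0$.

As in \cite[Section 5.2]{BFM}, a KAM torus is a torus $\mathcal T=\{I=0\}$ in analytic
canonical coordinates $(\varphi,I)\in\T^d\times\R^d$, $d=2(n-1)$, in which
$\widehat H=\mathrm{const}+\omega\cdot I+O(|I|^2)$ with $\omega$ Diophantine. The angular
momentum $G(\varphi,I)$ of the cluster is a first integral of $\widehat H$. Since orbits
are dense in $\mathcal T$, it takes a constant value $G_0$ there.

Normalize $|a|=1$ and put $U_0=U(a)$, so that $\nabla U(a)=-U_0a$. Let
$\mathcal A=D^2U(a)$. Homogeneity and rotational invariance give $\mathcal Aa=2U_0a$ and
$\mathcal AJa=-U_0Ja$. Hence the plane $\mathcal E=\{a,Ja\}^\perp$ is invariant under both
$\mathcal A$ and $J$. The next lemma is classical (see \cite{Moe}); we include its proof.

\begin{lemma}\label{lem:hess}
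On $\mathcal E$, the operator $\mathcal A+U_0\Id$ has two positive eigenvalues if $a$ is
equilateral. It has one positive and one negative eigenvalue if $a$ is collinear.
\end{lemma}

\begin{proof}
Call the three masses $\mu_i$ and their distances $r_{ij}$, and put $\kappa=U_0/\sum\mu_i$.
The operator is the Hessian, at its critical point $a$, of
\[
U+\tfrac12U_0|\mathbf q|^2=\sum_{i<j}\mu_i\mu_j\bigl(r_{ij}^{-1}+\tfrac12\kappa r_{ij}^2\bigr).
\]
In the equilateral case the $r_{ij}$ are local coordinates on $\R a\oplus\mathcal E$. Each
term has positive second derivative, so the Hessian is positive definite there.

In the collinear case, number the bodies along the line and put
$S_{ij}=\mu_i\mu_j(\kappa-r_{ij}^{-3})$. The Hessian splits into a longitudinal part
$\sum\mu_i\mu_j(\kappa+2r_{ij}^{-3})(w_i-w_j)^2$, which is positive, and a transversal part
$\sum S_{ij}(w_i-w_j)^2$. Criticality means $S_{12}r_{12}=S_{23}r_{23}=-S_{13}r_{13}$. If
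$S_{13}\le0$, then $r_{12}<r_{13}$ gives $S_{12}<0$, a contradiction. So $S_{12},S_{23}<0$,
and the transversal part is negative at $w=(0,1,0)$. As it is invariant under translations
and has $Ja$ in its kernel, it is negative on the transversal line of $\mathcal E$.
\end{proof}

Every state with $\mathbf q\notin\mathcal E$ can be rotated in exactly one way so that
\[
\mathbf q=ra+\xi,\qquad \mathbf p=p_ra+p_\perp Ja+\eta,\qquad r>0,\quad \xi,\eta\in\mathcal E .
\]
On this slice $\langle\mathbf p,d\mathbf q\rangle=p_r\,dr+\langle\eta,d\xi\rangle$. Fixing
the total angular momentum $\Theta$ determines $p_\perp=\Gamma/r$, where
$\Gamma=\Theta-G(\varphi,I)-\langle\eta,J\xi\rangle$. Thus $(r,p_r,\xi,\eta,\varphi,I)$ are
canonical coordinates for the reduced problem, and
\begin{equation}\label{Hred}
H=\widehat H(\varphi,I)+\tfrac12p_r^2+\tfrac12|\eta|^2+\frac{\Gamma^2}{2r^2}
-U(ra+\xi)-W\bigl(ra+\xi,\mathbf s(\varphi,I)\bigr).
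\end{equation}

\subsection{Regularization of infinity}

Let $w(\varphi)$ be the quadratic part in $\mathbf s$ of $W(a,\mathbf s)$, evaluated on
$\mathcal T$. Its gradient has zero average, so there is an analytic $\chi$ with
$\partial_\varphi\chi\,\omega=\nabla w$. Put $\nu=\sqrt{2U_0}$, and introduce $\epsilon>0$
and $Z=(\zeta,\tilde\xi,\tilde\eta,\tilde I)$ by
\[
r=\epsilon^{-2},\qquad p_r=\epsilon(\nu+\zeta),\qquad \xi=\epsilon^{-1}\tilde\xi,\qquad
\eta=\epsilon^2\tilde\eta,\qquad I=\epsilon^3\tilde I+\epsilon^6\chi(\varphi).
\]
In this section $O(\cdot)$ denotes a combination of its arguments with coefficients that are
analytic near $\{\epsilon=0,\ Z=0\}\times\T^d$. We write $[j]$ for an analytic function of
order at least $j$ in $(\epsilon,Z)$.

\begin{proposition}
In these variables the equations of motion are
\begin{equation}\label{inf}
\dot\epsilon=-\tfrac12\epsilon^4(\nu+\zeta),\qquad
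\dot Z=\epsilon^3\bigl(\mathbf LZ+[2]\bigr),\qquad
\dot\varphi=\omega+\epsilon^3[1],
\end{equation}
where
$\mathbf LZ=\bigl(\nu\zeta,\ \tilde\eta-\tfrac\nu2\tilde\xi,\
\mathcal A\tilde\xi+\nu\tilde\eta,\ \tfrac{3\nu}2\tilde I\bigr)$.
\end{proposition}

\begin{proof}
We have $\mathbf q=\epsilon^{-2}(a+\epsilon\tilde\xi)$. By homogeneity,
\begin{gather*}
\nabla U(\mathbf q)=\epsilon^4\bigl(-U_0a+\epsilon\mathcal A\tilde\xi+O(\epsilon^2\tilde\xi)\bigr),
\qquad \partial_{\mathbf q}W=O(\epsilon^8),\\
W=\epsilon^2W(a+\epsilon\tilde\xi,\epsilon^2\mathbf s)
=\epsilon^6\bigl(w(\varphi)+O(\epsilon\tilde\xi,\epsilon^2,I)\bigr).
\end{gather*}
Moreover $\Gamma$ is analytic, and $\partial_\varphi\Gamma=O(I)$ because $G$ is constant on
$\mathcal T$. Hamilton's equations for \eqref{Hred} are therefore
\begin{align*}
\dot r&=\epsilon(\nu+\zeta),&
\dot p_r&=-U_0\epsilon^4+O(\epsilon^6),\\
\dot\xi&=\epsilon^2\tilde\eta+O(\epsilon^3\tilde\xi),&
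\dot\eta&=\epsilon^5\mathcal A\tilde\xi+O(\epsilon^6\tilde\xi,\epsilon^6\tilde\eta,\epsilon^8),\\
\dot\varphi&=\omega+O(I,\epsilon^4),&
\dot I&=\epsilon^6\bigl(\nabla w(\varphi)+[2]\bigr).
\end{align*}
These give the equations for $\epsilon$ and $\varphi$, and
$\dot\epsilon/\epsilon=\epsilon^3(-\nu/2+[1])$. Now differentiate the definitions of the new
variables. For $\zeta$ we get
$\dot\zeta=\epsilon^3\bigl(\frac12(\nu+\zeta)^2-U_0+O(\epsilon^2)\bigr)
=\epsilon^3(\nu\zeta+[2])$. The powers of $\epsilon$ in $\xi$, $\eta$ and $I$ contribute the
diagonal terms $-\nu/2$, $\nu$ and $3\nu/2$. Finally, the derivative of $\epsilon^6\chi$ is
$\epsilon^6(\nabla w+[3])$, which cancels the leading term of $\dot I$.
\end{proof}

\subsection{Applying Theorem~\ref{thm:flow}}

The matrix $\mathbf L$ has the positive eigenvalues $\nu$ and $3\nu/2$. In addition, each
eigenvalue $\mu$ of $\mathcal A|_{\mathcal E}$ gives a block
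\[
\begin{pmatrix}-\nu/2&1\\ \mu&\nu\end{pmatrix},\qquad
\text{with trace }\nu/2\text{ and determinant }-(\mu+U_0).
\]
If $\mu+U_0>0$, the block has one negative and one positive eigenvalue. If $\mu+U_0<0$,
both have positive real part. By Lemma~\ref{lem:hess}, a linear change gives $Z=(Z^s,Z^u)$
and $\mathbf L=\mathbf L^s\oplus\mathbf L^u$ with $Z^s\in\R^{k-1}$. Here $\mathbf L^s$ is
diagonal, with entries in an interval $[-\alpha',-\alpha]$, $\alpha>0$. The spectrum of
$\mathbf L^u$ lies in the open right half plane.

Following \cite[Section 5.8]{BFM}, we slow down the radial variable. Choose an integer
$\ell$ with $\sigma:=\nu/(2\ell)<\alpha$, and put $\epsilon=x_0^\ell$, $x=(x_0,Z^s)$,
$y=Z^u$. Then \eqref{inf} satisfies (i) with $N=M=P=3\ell+1$ and
\[
p(x)=x_0^{3\ell}\,(-\sigma x_0,\ \mathbf L^sZ^s),\qquad Q(x)=x_0^{3\ell}\,\mathbf L^u .
\]
Use the maximum norm for $x$ and the cone $V=\{\|Z^s\|<\delta x_0\}$, where $\delta<1$ is so
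small that $\delta\alpha'\le\sigma$ and $\alpha-3\ell\delta\alpha'>\sigma$. On $V$ we have
$\|x\|=x_0$. We check the other hypotheses for small $x$.
\begin{enumerate}
\item[(ii)] The map $x+p(x)$ multiplies $x_0$ by $1-\sigma x_0^{3\ell}$, and $\|Z^s\|$ by at
most $1-\alpha x_0^{3\ell}$. So $a_f=\sigma$ and $a_V=\delta(\alpha-\sigma)/2$ will do.
\item[(iii)] We have $b_f=\sigma$. The row sums of $\Id+Dp$ give
$A_f=\min\{N\sigma,\ \alpha-3\ell\delta\alpha'\}>b_f$.
\item[(iv)] Choose an inner product for $y$ with $\langle\mathbf L^uy,y\rangle\ge2B_g\|y\|^2$
for some $B_g>0$. Then $\|\Id-Q(x)\|\le1-B_gx_0^{3\ell}$.
\end{enumerate}
Theorem~\ref{thm:flow}, with $P=N$, gives an analytic embedding of $V_\rho\times\T^d$ whose
image is forward invariant, and on which the angular parameter has velocity $\omega$. The
image lies in $x_0>0$, where our variables are analytic coordinates on the reduced phase
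space.

Along its orbits, $(\epsilon,Z)\to0$ and $\varphi(t)-\omega t$ converges. Hence $r\to\infty$,
$\mathbf q/r\to a$, $\mathbf p\to0$ and $I\to0$. The angular momenta of the two outer Jacobi
vectors also converge, as in \cite[Theorem 5.2]{BFM}. Indeed, if $\Pi$ is the orthogonal
projection onto one of them, then
$\langle\Pi\mathbf p,J\Pi\mathbf q\rangle\to(\Theta-G_0)|\Pi a|^2$.

Reversing all velocities turns $\mathcal T$ into a KAM torus of frequency $-\omega$, and
$\Theta$ into $-\Theta$. Applying the result to these data and reversing back gives the
manifold for $t\to-\infty$. This proves Theorem~\ref{thm:cel}. \qed

\appendix
\section{Proof of Remark~\ref{rem:corr}}\label{app}

Let $\omega\in\R^3$ be Diophantine. By Dirichlet's theorem, there are infinitely many
$k\in\Z^3$ with $0<\nu:=k\cdot\omega\le C|k|^{-2}$. After passing to a subsequence and
relabelling the angles, $|k_1|\to\infty$. For $x>0$ and $y\in\C\simeq\R^2$, consider
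\[
\dot x=-x^3,\qquad
\dot y=(\lambda_1+i)xy+x^3\sum_{k\in\Z^3}e^{-|k|}e^{ik\cdot\theta},\qquad
\dot\theta=\omega+(\lambda_2x,0,0).
\]
Here $N=3$, $M=2$, $a_f=b_f=1$, $A_f=3$, and $Q$ is invertible. We use two families, both of
which satisfy the hypotheses of \cite[Theorem 2.16]{BFM}:
\begin{enumerate}
\item[(a)] $\lambda_2=0$ and $\lambda_1$ near $0$, so that $P=N$;
\item[(b)] $\lambda_1=1$ and $\lambda_2$ near $0$, so that $P=1$ and $B_g>0$.
\end{enumerate}
We show that in neither family does the stable set contain a graph $y(x,\theta,\lambda)$
that is analytic in all its variables. The time one maps give the same conclusion for maps.

Use $s=1/x$ as the independent variable, starting at $s_0$. For $\lambda_1>0$ there is
exactly one initial value $y$ whose solution is bounded. By variation of constants, its
$k$-th Fourier coefficient in $\theta$ is
\[
-e^{-|k|+\mu s_0-i\nu s_0^2/2}\,\Psi(\mu),\qquad
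\Psi(\mu)=\int_{s_0}^\infty s^{-2}e^{i\nu s^2/2-\mu s}\,ds,\qquad
\mu=\lambda_1+i-ik_1\lambda_2 .
\]
Rotating the path to $s_0+e^{i\pi/4}\R_+$ shows that $\Psi$ is entire. If the graph were
analytic, these coefficients would be bounded uniformly in $k$ on a complex disc of
parameters centered at $0$. By Cauchy's estimates, $|\Psi''(\mu)|\le Ce^{C|k|}$ on a smaller
disc.

On the other hand, let $\Re\mu<0$. Then $\Psi''(\mu)$ is the integral of
$e^{i\nu s^2/2-\mu s}$ over the line $s_0+e^{i\pi/4}\R$, minus its integral over
$(-\infty,s_0]$. The first is a Gaussian integral, so
\[
|\Psi''(\mu)|\ge\sqrt{2\pi/\nu}\;e^{|\Re\mu|\,\Im\mu/\nu}-e^{|\Re\mu|s_0}/|\Re\mu| .
\]
Fix a small $\delta>0$. In (a) take $\lambda_1=-\delta$, so that $\mu=-\delta+i$. In (b) take
$\lambda_2=-\delta(1+i)\operatorname{sgn}k_1$, so that
$\mu=1-\delta|k_1|+i(1+\delta|k_1|)$. In both cases $|\Psi''(\mu)|\ge e^{c|k|^2}$ for some
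$c>0$ and all large $k$ in our sequence. This is a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{AR} M. Arizzi, J. Raissy, On \'Ecalle--Hakim's theorems in holomorphic dynamics,
arXiv:1106.1710.
\bibitem{BFMpts} I. Baldom\'a, E. Fontich, P. Mart\'in, Invariant manifolds of parabolic
fixed points (I) and (II), \emph{J. Differential Equations} 268 (2020); arXiv:1603.02533 and
1603.02535.
\bibitem{BFMwh} I. Baldom\'a, E. Fontich, P. Mart\'in, Whiskered parabolic tori in the planar
$(n+1)$-body problem, \emph{Comm. Math. Phys.} 374 (2020); arXiv:1812.01286.
\bibitem{BFM} I. Baldom\'a, E. Fontich, P. Mart\'in, Invariant manifolds of degenerate tori
and double parabolic orbits to infinity in the $(n+2)$-body problem,
\emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2401.05742.
\bibitem{BMS} I. Baldom\'a, P. Mart\'in, D. Scarcella, Degenerate fixed points of maps in
Banach spaces and lattices with decay and their invariant manifolds, arXiv:2607.25577.
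\bibitem{BDFT} A. Boscaggin, W. Dambrosio, G. Feltrin, S. Terracini, Parabolic orbits in
Celestial Mechanics: a functional-analytic approach, \emph{Proc. London Math. Soc.} 123
(2021); arXiv:1903.07849.
\bibitem{EH} C. J. Earle, R. S. Hamilton, A fixed point theorem for holomorphic mappings,
\emph{Proc. Sympos. Pure Math.} 16, Amer. Math. Soc., 1970, 61--65.
\bibitem{Hak} M. Hakim, Analytic transformations of $(\C^p,0)$ tangent to the identity,
\emph{Duke Math. J.} 92 (1998), 403--428; and Transformations tangent to the identity.
Stable pieces of manifolds, Pr\'epublications Math. Orsay 97-30 (1997).
\bibitem{McG73} R. McGehee, A stable manifold theorem for degenerate fixed points with
applications to celestial mechanics, \emph{J. Differential Equations} 14 (1973), 70--88.
\bibitem{McG74} R. McGehee, Triple collision in the collinear three-body problem,
\emph{Invent. Math.} 27 (1974), 191--227.
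\bibitem{Moe} R. Moeckel, Central configurations, in J. Llibre, R. Moeckel, C. Sim\'o,
\emph{Central Configurations, Periodic Orbits, and Hamiltonian Systems}, Birkh\"auser, 2015.
\bibitem{Nel} E. Nelson, \emph{Topics in Dynamics I: Flows}, Princeton University Press, 1969.
\bibitem{SH} D. G. Saari, N. D. Hulkower, On the manifolds of total collapse orbits and of
completely parabolic orbits for the $n$-body problem, \emph{J. Differential Equations} 41
(1981), 27--43.
\bibitem{ST} D. Scarcella, F. Trujillo, Non-autonomous KAM theory for lower dimensional
invariant tori (II): Normally parabolic case, arXiv:2607.28472.
\bibitem{YZ} P. Yang, S. Zhang, Strong stable manifolds and uniqueness of parabolic rays in
the Newtonian $N$-body problem, arXiv:2610.14972.
\end{thebibliography}

\end{document}
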